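# The Value of Large Comparison Sets in Thurstone Choice Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the number of observations needed to estimate the strengths of $n$ items in a Thurstone choice model, when each observation is the winner of a set of at most $k$ items. We characterize this number for every log-concave noise distribution. Let the strengths lie in $[-b,b]$, let $\epsilon$ be the target root mean squared error, and let $s_k$ be the scale of fluctuations of the maximum of $k$ noise variables.

If the comparison sets are fixed in advance, the minimax number of observations is of order $n(s_k^2+b^2)/\epsilon^2$. If they are chosen adaptively and $n\ge k^7$, it is of order $n(R+s_k^2/\epsilon^2)$, where $R=O(\log\log k)$ is given by an explicit recursion. For all $k\le n$, we determine the adaptive complexity up to logarithmic factors.

When the range of strengths is comparable to the noise, large sets therefore help only if they are chosen adaptively. The gain over pair comparisons is then of order $1$ for the Luce model, $\log k$ for Gaussian noise, and $k^2$ for uniform noise. The last gain saturates at $k=\sqrt n$.

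## 1. Introduction

We consider the problem of estimating the strengths of items from observed choices, where each observation records which item won among a set of items. Such data come from contests, surveys, clicks and preference annotation. The party collecting the data can often decide how many items to compare at once, and which ones.

In a *Thurstone choice model*, an item's performance is its strength plus independent noise, and the best performance wins. Double-exponential noise gives the Luce model, and Gaussian noise gives Thurstone's original model.

Vojnović and Yun (2017) asked how much accuracy is gained by enlarging the comparison sets, and whether the answer depends on the noise. They identified a parameter $\gamma_{F,k}$, the inverse information in a choice among $k$ items of *equal* strength. It is of order $1$ for the Luce model and $1/k^2$ for uniform noise. However, their error bounds also contain constants that depend on $k$ and on the range of strengths. This leaves open whether the gain suggested by $\gamma_{F,k}$ can be obtained when the strengths differ. We answer this question for all log-concave noise distributions. The contributions are as follows.

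For schedules fixed in advance, we determine the minimax number of observations up to constants, for all $k\le n$ (Theorem 7). If the range of strengths is comparable to the noise, no such schedule improves on pair comparisons by more than a constant factor. Using sets of exactly $k$ items can be far worse. For uniform noise it increases the number of observations exponentially in $k$.

For adaptive schedules, we show that the full gain can be obtained (Theorem 8). It requires comparing items of similar strength, and finding such items costs an additional $nR$ observations. We prove matching bounds for this cost. It is $O(n)$ for Gaussian noise and reaches $n\log\log k$ for uniform noise.

We also determine where the gain saturates because too few items have similar strengths. For uniform noise and $k\ge\sqrt n$, all $n$ strengths can be estimated to high accuracy for the cost of estimating a single difference by pair comparisons, up to logarithmic factors. Adaptivity then saves a factor of nearly $n$.

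### 1.1 Related Work

The models go back to Thurstone (1927) and Luce (1959). Hajek et al. (2014) and Shah et al. (2016) gave minimax bounds for fixed schedules, including multiway comparisons. The closest work is that of Vojnović and Yun (2017), described above. Nguyen (2022) proved diminishing returns in the set size for top-$K$ recovery in the Luce model, and examined Gaussian noise numerically.

For adaptive schedules, Saha and Gopalan (2019) showed that winners of larger sets do not speed up best-item identification in the Luce model. Saha and Gopalan (2020) treated general noise. Their upper bounds for Gaussian and uniform noise do not improve with $k$, and their lower bound uses Luce instances. Alovisetti et al. (2026) studied ranking under log-concave noise when all items are shown in every observation. The last two papers bound ratios of winning probabilities. Our Lemma 4 is a bound of this kind that sharpens with the size of the set. Our work differs from all of these in giving matching bounds for each noise distribution, with constants independent of $k$.

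We use several known ideas. Matching players of similar skill is standard in rating systems (Herbrich et al., 2006). Our local estimator minimizes a Fenchel–Young loss (Blondel et al., 2020; Berthet et al., 2020). Scanning ever finer grids while spending few costly answers is the source of the $\log\log$ rate of Kleinberg and Leighton (2003) for posted prices. The effect of adaptivity on estimation from binary measurements was studied by Kipnis and Duchi (2019).

### 1.2 Organization of the Paper

Section 2 gives the formulation and the key lemmas. Sections 3 and 4 treat fixed and adaptive schedules. Section 5 discusses particular noise distributions, and Section 6 concludes. Proofs not given in the text are in the appendices.

## 2. Problem Formulation and Notation

Let $N=\{1,\dots,n\}$ and $2\le k\le n$. Item $i$ has an unknown strength $\theta_i\in[-b,b]$. An observation consists of a set $S\subseteq N$ with $2\le|S|\le k$ and its *winner*, the item $i\in S$ that maximizes $\theta_i+Z_i$. The noise variables are independent across items and observations. They have distribution function $F$ and density $f$, and we write $\bar F=1-F$. Item $i$ wins with probability
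$$p_{i,S}(\theta)=\int f(x-\theta_i)\prod_{l\in S\setminus\{i\}}F(x-\theta_l)\,dx .$$
Shifting the noise changes nothing, so we take its median to be $0$. We assume that $F$ and $b$ are known, and that the following conditions hold.

**A1.** The density $f$ is log-concave.

**A2.** For some $\kappa$, $\mathbf P[Z_1-Z_2\ge 2b]\ge1/\kappa$.

Condition A2 is the usual bound on the dynamic range: any item beats any other with probability at least $1/\kappa$. The positive constants $c,C$, and those implied by $\lesssim$, $\gtrsim$ and $\asymp$, depend only on $\kappa$.

**Schedules and accuracy.** A schedule is *fixed* if all sets are chosen, possibly at random, before any winner is seen. It is *adaptive* if each set may depend on earlier observations. Only differences of strengths are identifiable, so we use
$$\mathsf{MSE}(\widehat\theta,\theta)=\min_{a\in\mathbf R}\frac1n\|\widehat\theta-\theta-a\mathbf 1\|_2^2 .$$
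Let $m_{\rm fix}(\epsilon)$ be the least $m$ for which some fixed schedule with at most $m$ observations, and some estimator, satisfy $\mathbf E[\mathsf{MSE}]\le\epsilon^2$ for all $\theta\in[-b,b]^n$. Define $m_{\rm ad}(\epsilon)$ in the same way for adaptive schedules.

### 2.1 The Scale of a Comparison

For $j\ge2$, define
$$\psi_j(x)=j\int f(z)F(z+x)^{j-1}dz,\qquad h_j=\psi_j'(0)=j(j-1)\int f^2F^{j-2},\qquad s_j=\frac1{h_j}.$$
Here $\psi_j(x)/j$ is the winning probability of an item with advantage $x$ over $j-1$ equal rivals. The parameter of Vojnović and Yun is $\gamma_{F,k}=(1-1/k)s_k^2$.

**Lemma 1.** *Let $2\le i\le j$.*

*(a) $s_j\le s_i\le\frac{j-1}{i-1}s_j\le\frac{2j}{i}s_j$.*

*(b) $\psi_j(x)\le e^{x/s_j}$ for all real $x$.*

*(c) $f(z)\le h_2$ and $f(z)\le 6h_j\max\{2/j,\bar F(z)\}$ for all $z$.*

*(d) $s_j$ is within absolute constant factors of the standard deviation of $\max\{Z_1,\dots,Z_j\}$.*

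*(e) $b\lesssim s_2\le ks_k$.*

### 2.2 Key Lemmas

The first three lemmas are used for upper bounds.

**Lemma 2.** *From $m$ comparisons of two items, their difference can be estimated so that the error exceeds $x$ with probability at most $2\exp(-cmx^2/s_2^2)$.*

The next lemma says that a choice among $j$ similar items is worth a pair comparison with noise level $s_j$. Part (a) tolerates items that were placed in the set by mistake.

**Lemma 3.** *Let $|S|=j\ge2$.*

*(a) Let $I$ be a closed interval of length at most $s_j/32$, and let $T\ge1$ be an integer. Let $\beta$ be the number of items of $S$ with strength outside $I$, and let $\theta^\circ$ be the projection of $\theta_S$ onto $I^S$. From $jT$ observations on subsets of $S$, one obtains $\widehat\theta$ with*
$$\mathbf E\min_a\|\widehat\theta-\theta^\circ-a\mathbf1\|_2^2\lesssim s_j^2\,(j/T+\beta).$$
*If it is known that $\beta=0$, all observations can be made on $S$ itself.*

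*(b) Suppose that the strengths in $S$ differ by less than $s_j/32$. Then $Cj(1+s_j^2/x^2)\log(j/\alpha)$ observations on $S$ determine all their differences to within $x$, with probability at least $1-\alpha$.*

The next lemma compares one item with a *panel* $A$ of nearly equal items, whatever else the set contains. Put $\eta=s_2/(64k)$.

**Lemma 4.** *Let $A\subset S$, $|A|=j\ge2$, $|S|\le k$ and $i\in S\setminus A$. Suppose that all strengths in $A$ are within $\eta$ of $t$, and let $P_A=\sum_{a\in A}p_{a,S}$.*

*(a) If $\theta_i\le t-\eta$, then $p_{i,S}\lesssim e^{-(t-\theta_i)/s_j}P_A/j$.*

*(b) If $\theta_i\ge t-\eta$, then $p_{i,S}\gtrsim P_A/j$.*

The last two lemmas are used for lower bounds. Put $b_0=\min\{b,s_2/8\}$, so that $b_0\asymp b$. For a set $S$, define
$$\mathcal I_{i,S}=\sum_{y\in S}\frac{(\partial p_{y,S}/\partial\theta_i)^2}{p_{y,S}},\qquad \lambda(x)=\sum_{l\in S}f(x-\theta_l),\qquad \Lambda(x)=\sum_{l\in S}\bar F(x-\theta_l).$$

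**Lemma 5.** *If $\theta\in[-b_0,b_0]^n$, $|S|=j$ and $i\in S$, then $\lambda\le6h_j(2+\Lambda)$ and*
$$\mathcal I_{i,S}\lesssim h_2^2j^2(3/4)^j+\int_{b_0}^\infty f(x-\theta_i)\lambda(x)^2e^{-\Lambda(x)}dx .$$

**Lemma 6.** *For any estimator, put $\widetilde\theta_i=\widehat\theta_i-\frac1{n-1}\sum_{l\ne i}(\widehat\theta_l-\theta_l)$. Then $\widetilde\theta_i$ is a function of $\widehat\theta$ and the other strengths, and*
$$\frac1n\sum_i(\widetilde\theta_i-\theta_i)^2\le4\,\mathsf{MSE}(\widehat\theta,\theta).$$

*Proof.* The vector $\widetilde\theta-\theta$ is $n/(n-1)$ times the centered version of $\widehat\theta-\theta$. ∎

## 3. Fixed Schedules

In the rest of the paper, $0<\epsilon\le c_0b$, where $c_0$ is a sufficiently small constant.

**Theorem 7.** *Under A1 and A2, for all $2\le k\le n$,*
$$m_{\rm fix}(\epsilon)\asymp n\,\frac{s_k^2+b^2}{\epsilon^2}.$$
*Moreover, a fixed schedule whose sets all have exactly $k$ items needs at least $c\,n\,s_k^2e^{cb/s_k}/\epsilon^2$ observations.*

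The proof is in Appendix C. Enlarging the sets helps only until $s_k$ falls to the range of the strengths. Beyond that point, weak items almost never win.

The second statement applies to the uniformly random sets studied by Vojnović and Yun. It is consistent with their bounds, whose constants may depend on $k$ and $b$, and with their simulation, which takes $\theta=\mathbf 0$.

## 4. Adaptive Schedules

Two quantities govern adaptive schedules. The first is
$$s_\star=\min_{2\le j\le k}\max\{s_j,\ bj/n\}.$$
A set of $j$ items has resolution $s_j$, but if the strengths are evenly spread, any $j$ items span a range of order at least $bj/n$. By Lemma 1(e), $s_\star\asymp s_k$ when $n\ge k^2$.

The second is defined by the map
$$g(w)=\min_{2\le j\le k}\max\Big\{s_j,\ \frac{jw}{2k}\Big\}.$$
Informally, if strengths are known to within $w$, then one more win per item determines them to within $g(w)$. The map is nondecreasing, and
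$$s_k\le g(w)\le\max\{s_k,w/2\}.\tag{1}$$
Let $w_0=b$ and $w_{r+1}=g(w_r)$, and define
$$R=\min\{r\ge0:\ w_r\le\max\{\epsilon,s_k\}\}.$$

**Theorem 8.** *Assume A1 and A2. If $n\ge k^7$, then*
$$m_{\rm ad}(\epsilon)\asymp n\Big(R+\frac{s_k^2}{\epsilon^2}\Big).$$
*For all $2\le k\le n$,*
$$n\Big(R+\frac{s_\star^2}{\epsilon^2}\Big)\ \lesssim\ m_{\rm ad}(\epsilon)\ \lesssim\ n\Big(R+\frac{s_\star^2}{\epsilon^2}\Big)\log^4\frac{nb}{\epsilon}.$$

We make two remarks. First, $R+s_k^2/\epsilon^2\ge1$, because $R=0$ forces $s_k\ge b\ge\epsilon$. Second, by (1), dividing $\epsilon$ by a constant adds only a constant to $R$. For the upper bounds it therefore suffices to obtain $\mathbf E[\mathsf{MSE}]\lesssim\epsilon^2$. The theorem follows from the three propositions below.

### 4.1 Upper Bounds

**Proposition 9.** *For all $2\le k\le n$ and $\alpha\in(0,1/2)$, there is an adaptive schedule with*
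$$Cn(1+s_\star^2/\epsilon^2)\log^3(n)\log(n/\alpha)$$
*observations that estimates every $\theta_i-\theta_1$ to within $\epsilon$, simultaneously, with probability at least $1-\alpha$.*

The proof is in Appendix D. The estimates lie in $[-2b,2b]$, so taking $\alpha=\epsilon^2/b^2$ gives the general upper bound in Theorem 8.

**Proposition 10.** *If $n\ge k^7$, then $m_{\rm ad}(\epsilon)\lesssim n(R+s_k^2/\epsilon^2)$.*

The proof is in Appendix E. The procedure measures a small random sample accurately and forms panels from it. The other items face these panels in batches, in decreasing order of panel strength, and each item leaves at its first win. We call this a *sweep*. After $R$ sweeps, items with similar estimates are grouped and Lemma 3(a) is applied. A sweep spends at most one win per item, so some items are misplaced, and the later steps must tolerate this.

### 4.2 Lower Bound

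**Proposition 11.** *For all $2\le k\le n$: (a) $m_{\rm ad}(\epsilon)\ge n/2$; (b) $m_{\rm ad}(\epsilon)\gtrsim nR$; (c) $m_{\rm ad}(\epsilon)\gtrsim ns_\star^2/\epsilon^2$.*

We prove (a) and (b) here, and (c) in Appendix F.

**Proof of (a).** Consider a procedure with $m$ observations and error at most $\epsilon^2$. Draw the strengths independently and uniformly from $[-b,b]$. Fix $i$, and condition on the other strengths, on all noise variables of the other items, and on the procedure's internal randomness. The data are then determined by the bits recording whether $i$ won.

If $i$ never wins, $\widetilde\theta_i$ takes a value that does not depend on $\theta_i$. Hence
$$\mathbf E(\widetilde\theta_i-\theta_i)^2\ge\frac{b^2}{16}\Big(\frac34-\mathbf P[i\text{ ever wins}]\Big).$$
Averaging over $i$ and using Lemma 6 gives $4\epsilon^2\ge(b^2/16)(3/4-m/n)$. Thus $m\ge n/2$ when $\epsilon\le b/16$. ∎

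**Proof of (b).** Keep the same conditioning. Whenever $i$ takes part, it faces a known threshold $x$, the best performance of its rivals. Its posterior density $\rho(\theta)$ is multiplied by $\bar F(x-\theta)$ after a win and by $F(x-\theta)$ after a loss, so it remains log-concave. Call $w=1/\max\rho$ its *width*.

*A potential.* Let $\nu(w)$ be the number of iterations of $g$ needed to bring $w$ to at most $\max\{\epsilon,s_k\}$. This function is nondecreasing, and $\nu(2w)\le\nu(w)+1$ by (1). Put $\Phi(w)=\int_0^1\nu(2^uw)\,du$. Then
$$\nu\le\Phi\le\nu+1,\qquad \Phi(w)-\Phi(w')\le\log_2^+\frac w{w'},\qquad \Phi(w)\le\Phi(g(w))+2.\tag{2}$$
Consider one observation in which $i$ takes part, and let $p=\int\rho(\theta)\bar F(x-\theta)\,d\theta$ be its conditional probability of winning. We claim that
$$\text{the expected decrease of }\Phi\text{ is at most }C(p+1/k).\tag{3}$$

After a loss, the width is at least $(1-p)w$. Losses therefore contribute at most $(1-p)\log_2\frac1{1-p}\le2p$.

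If $w\le s_k$, then $\Phi(w)\le1$ and wins contribute at most $p$. Assume now that $w>s_k$, so that $g(w)\le w$. Let $\rho'$ be the posterior after a win, with width $w'$ and mode $\theta^*$. Put $u=\bar F(x-\theta^*)$ and $j=\max\{2,\lceil1/u\rceil\}$, so that $1/u\le j\le2/u$. Since $1/w'=\rho(\theta^*)u/p\le u/(pw)$, we have
$$w'\ge kp\cdot\frac{jw}{2k}.\tag{4}$$

The interval $\{\rho\ge\rho(\theta^*)/e\}$ contains $\theta^*$ and has length at least $w/2$ (Appendix A). By Lemma 1(c), $f\le12h_ju$ on $[x-\theta^*,\infty)$, so $\bar F(x-\theta)\ge u/2$ for all $\theta\ge\theta^*-s_j/24$. Thus $\rho'\ge\rho'(\theta^*)/(2e)$ on an interval of length $\min\{w/4,s_j/24\}$, and
$$w'\gtrsim\min\{w,s_j\}.\tag{5}$$

It follows that $w'\gtrsim\min\{1,kp\}\,g(w)$. Indeed, (4) suffices if $j>k$, and (5) suffices if $w\le s_j$. In the remaining case, combine (4) and (5) with the definition of $g$. By (2), wins contribute at most $p\,(C+\log_2^+\frac1{kp})\lesssim p+1/k$. This proves (3).

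*Summation.* Each observation has one winner and at most $k$ participants. Summing the expectation of (3) over items and observations therefore bounds the total expected decrease by $Cm$.

Each initial potential is $\Phi(2b)\ge R$. A density of width $w$ has variance at least $w^2/12$, so the final width of item $i$ satisfies $\mathbf Ew^2\le12\,\mathbf E(\widetilde\theta_i-\theta_i)^2$. By (2), $\Phi(w)\le1+w^2/\epsilon^2$. Lemma 6 now shows that the expected final potential, averaged over items, is at most $49$. Hence $n(R-49)\le Cm$, which together with (a) proves (b). ∎

## 5. Discussion of Results

Suppose that $b$ is a fixed multiple of the standard deviation $\sigma$ of the noise, and allow the constants to depend on this multiple. Then $m_{\rm fix}(\epsilon)\asymp n\sigma^2/\epsilon^2$ for every $F$ and $k$. Table 1 gives the adaptive complexity. The entries are derived in Appendix G.

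**Table 1.** Order of the number of adaptive observations per item.

| Noise | $s_k$ | $m_{\rm ad}(\epsilon)/n$ | Range |
|---|---|---|---|
| Double-exponential, Laplace | $\sigma$ | $\sigma^2/\epsilon^2$ | $k\le n$ |
| Gaussian | $\sigma/\sqrt{\log k}$ | $1+\dfrac{\sigma^2}{\epsilon^2\log k}$ | $k\le n$ |
| Uniform | $\sigma/k$ | $\log\Big(2+\dfrac{\log k}{\log(2+k\epsilon/\sigma)}\Big)+\dfrac{\sigma^2}{k^2\epsilon^2}$ | $k^7\le n$ |
| Uniform, up to logarithms | $\sigma/k$ | $1+\dfrac{\sigma^2}{\min\{k^2,n\}\,\epsilon^2}$ | $k\le n$ |

The Luce and Gaussian models behave alike for pair comparisons, but they separate for large adaptive sets. The known absence of a gain in the Luce model reflects the fact that the maximum of its noise variables does not concentrate.

Uniform noise is extremal for both terms of Theorem 8. Every log-concave noise satisfies $s_k\gtrsim\sigma/k$ and $R\lesssim\log\log(k+2)$. Uniform noise attains the first bound, and attains the second for large $k$ when $\epsilon\le\sigma/k$.

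The choice of schedule can reverse the effect of $k$. With uniform noise, adaptive sets of size up to $k$ reduce the number of observations by a factor of order $k^2$. Random sets of size exactly $k$ increase it by a factor exponential in $k$.

## 6. Conclusion

A choice among $k$ items is worth about $\operatorname{Var}(Z_1)/\operatorname{Var}(\max_{i\le k}Z_i)$ pair comparisons, provided the items have similar strengths. A fixed schedule cannot arrange this. An adaptive schedule can, at a cost of $R$ observations per item, until the supply of similar items runs out.

One gap remains. For $n<k^7$, our general adaptive bounds differ by logarithmic factors, and we have not optimized the exponent $7$. We have also assumed that the noise distribution is known, and have not tracked the dependence on $\kappa$.

## References

D. Alovisetti, M. Mussi and A. M. Metelli. Learning a ranking from human feedback in log-concave random utility models. arXiv:2610.07973, 2026.

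Q. Berthet, M. Blondel, O. Teboul, M. Cuturi, J.-P. Vert and F. Bach. Learning with differentiable perturbed optimizers. *NeurIPS*, 2020.

M. Blondel, A. Martins and V. Niculae. Learning with Fenchel–Young losses. *JMLR*, 21, 2020.

R. Gill and B. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli*, 1, 1995.

B. Hajek, S. Oh and J. Xu. Minimax-optimal inference from partial rankings. *NIPS*, 2014.

R. Herbrich, T. Minka and T. Graepel. TrueSkill: a Bayesian skill rating system. *NIPS*, 2006.

A. Kipnis and J. Duchi. Mean estimation from one-bit measurements. arXiv:1901.03403, 2019.

R. Kleinberg and T. Leighton. The value of knowing a demand curve: bounds on regret for online posted-price auctions. *FOCS*, 2003.

L. Lovász and S. Vempala. The geometry of logconcave functions and sampling algorithms. *Random Structures & Algorithms*, 30, 2007.

R. D. Luce. *Individual Choice Behavior*. Wiley, 1959.

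D. Nguyen. Efficient and accurate top-$K$ recovery from choice data. arXiv:2206.11995, 2022.

A. Prékopa. On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)*, 34, 1973.

A. Saha and A. Gopalan. PAC battling bandits in the Plackett–Luce model. *ALT*, 2019.

A. Saha and A. Gopalan. Best-item learning in random utility models with subset choices. *AISTATS*, 2020.

N. Shah, S. Balakrishnan, J. Bradley, A. Parekh, K. Ramchandran and M. Wainwright. Estimation from pairwise comparisons: sharp minimax bounds with topology dependence. *JMLR*, 17, 2016.

L. L. Thurstone. A law of comparative judgment. *Psychological Review*, 34, 1927.

M. Vojnović and S.-Y. Yun. Parameter estimation for Thurstone choice models. arXiv:1705.00136, 2017.

## Appendix A. Background Material

**Log-concavity.** Products and marginals of log-concave functions are log-concave (Prékopa, 1973). Hence so are $F$, $\bar F$, $\psi_j$, and an item's winning probability as a function of its own strength. Log-concavity of $f$ also gives
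$$f(y-t')f(x-t)\ge f(x-t')f(y-t)\qquad\text{for }x\le y,\ t\le t'.\tag{6}$$

A density $\rho$ with maximum $1/w$ has variance at least $w^2/12$. If it is log-concave, its variance is at most $w^2$ (Lovász and Vempala, 2007, Lemma 5.5). In that case the interval $K=\{\rho\ge1/(ew)\}$ has length at least $w/2$. Indeed, $\{\rho\ge e^{-t}/w\}$ has length at most $\max\{1,t\}|K|$, and integrating over levels gives $1\le(1+1/e)|K|/w$.

**Derivatives.** Write $f_l=f(\cdot-\theta_l)$ and $F_l=F(\cdot-\theta_l)$. The convex function $G_S(\theta)=\mathbf E\max_{i\in S}(\theta_i+Z_i)$ has gradient $p_S=(p_{i,S})_{i\in S}$. Its Hessian is continuous, and is the Laplacian matrix with weights
$$a_{il}=-\frac{\partial p_{i,S}}{\partial\theta_l}=\int f_if_l\prod_{y\in S\setminus\{i,l\}}F_y .$$

**The van Trees inequality** (Gill and Levit, 1995). Let a parameter $t$ have the *cosine prior* $\delta^{-1}\cos^2(\pi(t-\mu)/(2\delta))$ on $[\mu-\delta,\mu+\delta]$. Suppose that the data take finitely many values, with positive and continuously differentiable probabilities, and have Fisher information $\mathcal I(t)$. Then every estimator satisfies
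$$\mathbf E(\hat t-t)^2\ge\big(\mathbf E\,\mathcal I(t)+\pi^2/\delta^2\big)^{-1}.$$
For an adaptive schedule $S_1,S_2,\dots$, the information about $\theta_i$ is $\mathbf E\sum_t\mathcal I_{i,S_t}$, because the scores are martingale differences.

## Appendix B. Proofs of Lemmas 1–5

### B.1 Proof of Lemma 1

Let $J(u)=f(\bar F^{-1}(u))$ for $0<u<1$. Its derivative is $-(\log f)'(\bar F^{-1}(u))$, which is nonincreasing. So $J$ is concave and positive, and hence
$$\frac u{u'}J(u')\le J(u)\le\frac{1-u}{1-u'}J(u')\qquad\text{for }u\le u'.\tag{7}$$
A change of variables gives
$$h_j=j(j-1)\int_0^1J(u)(1-u)^{j-2}du=-\int_0^1JP_j'',\qquad P_j(u)=(1-u)-(1-u)^j.$$

(a) Let $P$ be a polynomial that is nonnegative on $[0,1]$ and vanishes at $0$ and $1$. Integrating by parts twice,
$$-\int JP''=J(0+)P'(0)-J(1-)P'(1)+\int P\,d(-J')\ge0 .$$
Now $P_j$ increases with $j$ and $P_j/(j-1)$ decreases with $j$. Hence $h_j$ is nondecreasing and $h_j/(j-1)$ is nonincreasing.

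(b) The function $\log\psi_j$ is concave, vanishes at $0$, and has slope $h_j$ there.

(c) Concavity gives $\sup J\le2\int J=h_2$. The density $(j-1)(1-u)^{j-2}$ has mean $1/j$, so Jensen's inequality gives $h_j\le jJ(1/j)$. Restricting the integral to $u\le1/j$ and using (7) gives $h_j\ge jJ(1/j)/(2e)$. Thus
$$h_j\le jJ(1/j)\le6h_j.\tag{8}$$
By (7), $J(u)\le J(1/j)\max\{2,ju\}$, which proves (c).

(d) The maximum has the log-concave density $jJ(u)(1-u)^{j-1}$, where $u=\bar F(z)$. By (8) this is at least $h_j/e$ at $u=1/j$, and by (c) it is at most $12h_j$ everywhere. Apply the variance bounds of Appendix A.

(e) By A2 and (b), $1/\kappa\le\psi_2(-2b)/2\le e^{-2b/s_2}$. The second inequality follows from (a). ∎

### B.2 Proof of Lemma 2

An item with advantage $x$ wins with probability $q(x)=\psi_2(x)/2$. By log-concavity, $q'\ge h_2q\ge h_2/\kappa$ on $[-2b,0]$, and $q'$ is even. Clip the empirical frequency to $q([-2b,2b])$, apply $q^{-1}$, and use Hoeffding's inequality. ∎

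### B.3 Proof of Lemma 3

We first show that if the strengths of $j$ items lie in an interval of length $s_j/32$, then
$$p_{i,S}\le\frac2j,\qquad a_{il}\gtrsim\frac{h_j}{j^2},\qquad \int f_i\prod_{l\in S}F_l\gtrsim\frac1j.\tag{9}$$
The first bound follows from Lemma 1(b). On the interval $\{z:1/(4j)\le\bar F(z)\le1/j\}$, (7) and (8) give $h_j/(4j)\le f\le12h_j/j$. This interval has mass $3/(4j)$, so its length is at least $s_j/16$. Hence, on a set of $x$ of length at least $s_j/32$, all items have $f_l(x)\ge h_j/(4j)$ and $F_l(x)\ge1-1/j$. Integrating over this set gives the other two bounds.

**(a)** Make $jT$ observations. At time $t$, use the set $S_t$ of items that have so far won fewer than $8T$ times, and let $y_t$ be the winner. At most $j/8$ items are removed. Let $S'$ be the set of items never removed, and let $d=j-|S'|$. Define $\widehat\theta$ as a minimizer over $I^S$ of
$$L(x)=\sum_t\big(G_{S_t}(x)-x_{y_t}\big).$$
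Let $\Delta$ be $\widehat\theta-\theta^\circ$, shifted to have mean zero on $S'$. Then $|\Delta_i|\le s_j$, so we may assume $\beta<j/4$.

Gradients of $L$ are orthogonal to $\mathbf1$, and optimality gives $\langle\nabla L(\widehat\theta),\Delta\rangle\le0$. By (9) and Lemma 1(a), each $G_{S_t}$ has Hessian weights at least $ch_j/j^2$ on $I^S$. Keeping only the pairs in $S'$, we obtain
$$cTh_j\big(\|\Delta\|_2^2-s_j^2d\big)\le\langle\nabla L(\widehat\theta)-\nabla L(\theta^\circ),\Delta\rangle\le\langle M+B,\Delta\rangle,\tag{10}$$
where, with $\mathbf e_y$ denoting a coordinate vector,
$$M=\sum_t\big(\mathbf e_{y_t}-p_{S_t}(\theta)\big),\qquad B=\sum_t\big(p_{S_t}(\theta)-p_{S_t}(\theta^\circ)\big).$$
The vector $M$ is a sum of martingale differences, so $\mathbf E\|M\|_2^2\le jT$.

Call an item *bad* if its strength is outside $I$, and *good* otherwise. Under the same noise, the winners for $\theta$ and $\theta^\circ$ agree unless one of them is bad. Hence
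$$\|p_{S_t}(\theta)-p_{S_t}(\theta^\circ)\|_1\le2\sum_{\text{bad }i\in S_t}\big(p_{i,S_t}(\theta)+p_{i,S_t}(\theta^\circ)\big).$$
Each item wins at most $8T$ times, and $p_{i,S_t}(\theta^\circ)\lesssim1/j$. Therefore $\mathbf E\|B\|_1\lesssim\beta T$.

At least $j/2$ good items are always present, so a good item wins each observation with probability at most $4/j$. By comparison with a binomial variable and Chebyshev's inequality, it is removed with probability at most $1/T$. Thus $\mathbf Ed\le\beta+j/T$.

Finally, (10) implies
$$\|\Delta\|_2^2\lesssim s_j^2\big(d+\|M\|_2^2/T^2+\|B\|_1/T\big),$$
and we take expectations. If $\beta=0$, omit the removals. The same argument applies with $d=0$ and $B=0$.

**(b)** By shift invariance, assume that $\theta_S$ is interior to $I^S$, where $I=[0,s_j/32]$. Let $\hat p$ be the vector of winning frequencies, and let $\widehat\theta$ minimize $G_S(x)-\langle\hat p,x\rangle$ over $I^S$. Put $\Delta=\widehat\theta-\theta_S$ and $v=p_S(\widehat\theta)-\hat p$. Let $i$ maximize $\Delta_i$ and let $l$ minimize it.

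We claim that $v_i\le0$. If $\Delta_i\ge0$, then $\widehat\theta_i$ is not the lower endpoint of $I$, and the claim follows from optimality. If $\Delta_i<0$, then no coordinate is at the upper endpoint, so $v\ge0$. Since $v$ sums to zero, $v=0$. By symmetry, $v_l\ge0$.

Now $p_S(\widehat\theta)-p_S(\theta)=\mathcal L\Delta$, where $\mathcal L$ is a Laplacian with weights at least $ch_j/j^2$. Hence
$$\frac{ch_j}{j}(\Delta_i-\Delta_l)\le(\mathcal L\Delta)_i-(\mathcal L\Delta)_l\le2\|\hat p-p_S(\theta)\|_\infty .$$
All winning probabilities are at most $2/j$. With $m\ge j\log(j/\alpha)$ observations, Bernstein's inequality gives $\|\hat p-p_S(\theta)\|_\infty\lesssim\sqrt{\log(j/\alpha)/(jm)}$ with probability at least $1-\alpha$. This proves (b). ∎

### B.4 Proof of Lemma 4

**(a)** Let $H=\prod_{a\in A}F_a$, and let $H_0$ be the corresponding product over $S\setminus(A\cup\{i\})$. Define
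$$Q(u)=\int f(x-u)H(x)\,dx,\qquad W(u)=\int f(x-u)H(x)H_0(x)\,dx .$$
Fix $a\in A$. Then $p_{i,S}=W(\theta_i)$, and $p_{a,S}\ge W(\theta_a)$ because $F_i\ge F_a$. Moreover, $W(\theta_a)Q(\theta_i)-W(\theta_i)Q(\theta_a)$ equals
$$\iint_{x<y}\big[f_a(y)f_i(x)-f_a(x)f_i(y)\big]H(x)H(y)\big[H_0(y)-H_0(x)\big]\,dx\,dy,$$
which is nonnegative by (6). Thus $p_{i,S}\le p_{a,S}Q(\theta_i)/Q(\theta_a)$.

Since $2\eta\le s_j/32$, (9) gives $Q(\theta_a)\gtrsim1/j$. By Lemma 1(b),
$$Q(\theta_i)\le\psi_j(\theta_i-t+\eta)/j\le2e^{-(t-\theta_i)/s_j}/j.$$
Average over $a\in A$.

**(b)** Let $V(u)$ be the winning probability of $i$ when its strength is changed to $u$. Fix $a\in A$ and put $d=(\theta_a-\theta_i)^+\le2\eta$. Raising both $a$ and $i$ by $d$, and then lowering $i$ to $\theta_a$, can only help $a$. Exchanging their labels gives $p_{a,S}\le V(\theta_a+d)\le V(\theta_i+4\eta)$.

Put $\delta=s_2/(2\kappa)$. By Jensen's inequality, A2 and $f\le h_2$,
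$$V(\theta_i-\delta)\ge\mathbf E\big[F(Z_1-2b-\delta)^{k-1}\big]\ge(2\kappa)^{-k}.$$
Since $V$ is log-concave and at most $1$,
$$\frac{V(\theta_i+4\eta)}{V(\theta_i)}\le\Big(\frac{V(\theta_i)}{V(\theta_i-\delta)}\Big)^{4\eta/\delta}\le(2\kappa)^{\kappa/8}.$$
So $p_{a,S}\lesssim p_{i,S}$. Sum over $a\in A$. ∎

### B.5 Proof of Lemma 5

The bound on $\lambda$ follows by summing Lemma 1(c).

Since the median is $0$ and $2b_0h_2\le1/4$, every $F_l$ is at most $3/4$ on $(-\infty,b_0]$ and at least $1/2$ on $[b_0,\infty)$. In particular, all winning probabilities are positive. Write $H_y=\prod_{l\in S\setminus\{y\}}F_l$ and $p_y=\int f_yH_y$. Split each integral $\partial p_y/\partial\theta_i$ at $b_0$.

*The lower part* is at most $D_y(b_0)$ in absolute value, where $D_y(x)=\int_{-\infty}^xf_yH_y'\le h_2H_y(x)$. On $(-\infty,b_0]$ we have $H_y'\le jh_2(3/4)^{j-2}$. Hence
$$D_y(b_0)^2=2\int_{-\infty}^{b_0}D_yf_yH_y'\le2jh_2^2(3/4)^{j-2}p_y .$$
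Dividing by $p_y$ and summing over $y$ gives the first term of the lemma.

*The upper part* is at most $2\int_{b_0}^\infty f_iH_i\lambda$ for $y=i$, and at most $2\int_{b_0}^\infty f_yH_yf_i$ in absolute value for $y\ne i$. On this range $H_y\le2e^{-\Lambda}$. By the Cauchy–Schwarz inequality, the squares of these parts, divided by $p_y$, sum to at most
$$8\int_{b_0}^\infty\big(f_i\lambda^2+\lambda f_i^2\big)e^{-\Lambda}\le16\int_{b_0}^\infty f_i\lambda^2e^{-\Lambda}.\qquad∎$$

## Appendix C. Proof of Theorem 7

**Upper bound.** If $s_2<64b$, compare every item with item $1$ and use Lemma 2. Otherwise, let $j$ be the largest even integer in $[2,k]$ with $s_j\ge64b$. By Lemma 1(a), $s_j\lesssim\max\{s_k,b\}$.

Fix a set $A$ of $j/2$ items. Split the remaining items into the fewest possible groups $B$ of size at most $j/2$. Apply Lemma 3(a) to each $S=A\cup B$, with $I=[-b,b]$, $\beta=0$ and $T=\lceil Cs_j^2/\epsilon^2\rceil$. Center each estimate by its mean over $A$. If $|S|\le2|A|$, and $\bar\Delta_A$ denotes the mean over $A$ of a vector $\Delta\in\mathbf R^S$, then
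$$\|\Delta-\bar\Delta_A\mathbf1\|_2^2\le3\min_a\|\Delta-a\mathbf1\|_2^2.\tag{11}$$
The sizes of the sets sum to at most $2n$. Thus at most $2nT$ observations give $\mathbf E[\mathsf{MSE}]\le\epsilon^2$.

**Lower bound.** Declare each item *high* or *low* independently with probability $1/2$. Give it the cosine prior on $[b_0/2,b_0]$ or on $[-b_0,-b_0/2]$, respectively.

Fix a set $S$ of size $j$, and condition on $i\in S$ being low. For $x\ge b_0$, put $v=\bar F(x-b_0/2)\le1/2$. Each high item adds at least $v$ to $\Lambda(x)$. With $q=1+\lfloor(j-1)/10\rfloor$,
$$\mathbf E\big[e^{-\Lambda(x)/2}\mid\theta_i\big]\le\Big(\frac{1+e^{-v/2}}2\Big)^{j-1}\le e^{-(j-1)v/5}\le(1-v)^{q-1}.$$
By Lemma 5, $\lambda^2e^{-\Lambda}\lesssim h_j^2e^{-\Lambda/2}$. If $q\ge2$, the expectation of the integral in Lemma 5 is therefore at most
$$Ch_j^2\,\frac{\psi_q(-b_0)}q\lesssim\frac{h_j^2}j\,e^{-h_jb_0/20},$$
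by Lemma 1(a,b) and $q\ge j/10$. Since $h_jb_0\le j/8$, the final bound also holds when $q=1$, and it absorbs the first term of Lemma 5. Hence
$$\sum_{i\in S}\mathbf E[\mathcal I_{i,S}\mid i\text{ low}]\lesssim h_j^2e^{-cbh_j}.$$

Let $\Gamma$ be the largest value of $h_j^2e^{-cbh_j}$ over the permitted set sizes. Apply the van Trees inequality to $\widetilde\theta_i$, given that $i$ is low and given the other strengths and the schedule. The schedule is independent of $\theta$, so Jensen's inequality and Lemma 6 give
$$8\epsilon^2\ge\Big(\frac{Cm\Gamma}n+\frac C{b^2}\Big)^{-1}.$$
For $\epsilon\le c_0b$, this implies $m\gtrsim n/(\Gamma\epsilon^2)$. If only $j=k$ is permitted, this is the second statement of the theorem. The first follows from $s_j^2e^{cb/s_j}\gtrsim s_j^2+b^2\ge s_k^2+b^2$. ∎

## Appendix D. Proof of Proposition 9

Shift the strengths so that $\theta_1=0$, and clip all estimates to $[-2b,2b]$. Let $j_\star$ attain the minimum defining $s_\star$. For $w\le2b$, let $j(w)$ be the largest $j\in[2,j_\star]$ with $s_j>32w$, or $2$ if there is none.

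By Lemma 1(a,e), $w\lesssim s_{j(w)}\lesssim\max\{w,s_\star\}$. Also $js_j\le2j_\star s_{j_\star}$ for $j\le j_\star$. Therefore
$$b\,w\,j(w)\lesssim b\,j_\star s_{j_\star}\le ns_\star^2.\tag{12}$$

Put $\ell=\log(n/\alpha)$. Consider $j(w)$ items whose strengths differ by at most $w$. By Lemma 3(b), or by Lemma 2 when $j(w)=2$, their differences can be measured to accuracy $x$ with
$$C\,j(w)\big(1+\max\{w,s_\star\}^2/x^2\big)\ell$$
observations. We make $O(n\log n)$ such measurements, and choose $C$ so that all succeed with probability at least $1-\alpha$.

Let $D\le\lceil\log_2n\rceil$ be the least $r\ge0$ with $2b\,2^{-r}\le s_\star$. Put $x=\min\{\epsilon,s_\star\}/(16(D+1))$. At stage $r=0,\dots,D$, write $w=2b\,2^{-r}$. The unfinished items are partitioned into $O(b/w)$ *classes*, with the following properties:

- each class has at least $j(w)$ members;
- the strengths within a class differ by at most $w$;
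- each class has a *leader* whose strength is known to within $rx$.

Initially, $N$ is the only class and item $1$ is its leader. For $r<D$, proceed as follows.

1. Cover each class by sets of size $j(w)$ that contain its leader, and measure them to accuracy $w/16$. This costs $O(n\ell)$ and determines every unfinished strength to within $w/16+rx\le w/8$.
2. Sort these estimates into bins of width $w/4$. Strengths in a bin differ by at most $w/2$. A bin with at least $j(w/2)$ items becomes a new class, and one member is *marked* as its leader. In the other bins, all items are marked and will be finished at this stage.
3. Measure each marked item against its old leader to accuracy $x$, using sets of size $j(w)$ from its old class. The sizes of these sets sum to $O((b/w)\,j(w/2))$. By (12), the cost is $O(ns_\star^2\ell/x^2)$.

At stage $D$, measure all unfinished items against their leaders to accuracy $x$, again at cost $O(ns_\star^2\ell/x^2)$. Every final error is at most $(D+1)x\le\epsilon$. The cost bounds hold whether or not the measurements succeed, and summing them proves the proposition. ∎

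## Appendix E. Proof of Proposition 10

Again take $\theta_1=0$ and clip estimates to $[-2b,2b]$. Write $s=s_k$ and $T=\lceil s^2/\epsilon^2\rceil$. We obtain $\mathbf E[\mathsf{MSE}]\lesssim\epsilon^2$ from $O(n(R+T))$ observations.

Let $K\ge1$ be the constant chosen in Step 3. If $s_2<96Ks$, Lemma 2 already gives the result. We therefore assume $s_2\ge96Ks$, which implies $k>96$.

### Step 1: Panels

Sample $n_0=\min\{n,k^4T\}$ items uniformly at random, and compare each with item $1$ a total of $Ck^2\log(kT)$ times. Let $\mathcal E$ be the event that all their estimates have error at most $\eta/4$. By Lemma 2, $\mathbf P[\mathcal E^c]\le1/(k^2T)$.

The cost is $O(nT)$. For $T\le k^3$, this follows from $n_0\le k^4T$ and $n\ge k^7$. For $T>k^3$, it follows from $k^2\log(kT)\lesssim T$.

Call a multiple $t$ of $\eta/2$ *active* if at least $k$ sampled items have estimates within $\eta/2$ of $t$. Choose $k$ of them as its panel. On $\mathcal E$, their strengths are within $\eta$ of $t$. Call an unsampled item *covered* if an active point lies within $\eta/4$ of its strength.

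Assign each item to the multiple of $\eta/2$ nearest to its strength. This defines $O(k)$ cells. Among any $n_0+1$ items, $O(k^2)$ lie in cells containing at most $k$ of them. By exchangeability, the expected fraction of items that are unsampled and uncovered on $\mathcal E$ is $O(1/(k^2T))$.

Since $b\lesssim ks$, uncovered items and the event $\mathcal E^c$ contribute $O(s^2/T)$ to any mean squared error. In Steps 2 and 3 we condition on Step 1, assume $\mathcal E$, and consider covered items. Sampled items keep their estimates during these steps. All cost bounds hold without these assumptions.

### Step 2: Sweeps

**Lemma 12.** *Let $2\le j\le k$ and $s_j\le v\le w$. Suppose that the unsampled items have estimates $\mu_i\in[-2b,2b]$. With $O(n(1+jw/(kv)))$ observations, one obtains estimates $\mu_i'$ such that, for every covered $i$ and every $x>0$,*
$$\mathbf P\Big[|\mu_i'-\theta_i|>x\,v\,\big(1+|\mu_i-\theta_i|/w\big)^{3/4}\Big]\le C\exp(-cx^{1/4}).$$

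*Proof.* Group the items by the multiple $\mu$ of $w$ nearest to $\mu_i$, and split each group into batches of size at most $\lfloor k/2\rfloor$. There are $O(k)$ groups, and hence $O(n/k)$ batches.

For a batch with center $\mu$, define
$$r(t)=v\,(1+|t-\mu|/w)^{3/4}.$$
This function is $\frac34$-Lipschitz. Define levels by $t_1=2b$ and $t_{l+1}=t_l-r_l$, where $r_l=r(t_l)$, and keep those with $t_l\ge-2b$. Put $j_l=\max\{2,\lfloor jv/(2r_l)\rfloor\}$. Then $j_l\le\min\{j,k/2\}$ and $j_l\ge jv/(4r_l)$, so Lemma 1(a) gives $s_{j_l}\le8r_l$.

Visit the levels in order. At level $t_l$, take $j_l$ panel members from the smallest active point that is at least $t_l$. Skip the level if there is no such point. Repeatedly compare the set formed by these members and the remaining batch items, until the panel has won $j_l$ times. Whenever a batch item $i$ wins, remove it and set $\mu_i'=t_l$. Items that never win receive $\mu_i'=-2b$.

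*Cost.* There are at most $1+4b/v\lesssim k$ levels. Since $r\le2r_l$ on $[t_{l+1},t_l]$,
$$\sum_l\frac1{r_l}\le4\int r(t)^{-2}dt\lesssim\frac w{v^2}.$$
A batch therefore costs at most $k+\sum_lj_l\lesssim k+jw/v$.

*Winning too early.* Fix a covered $i$, and put $\rho=r(\theta_i)\ge\eta$. Up to a constant factor, $\rho$ is the scale in the statement. We may assume $x\ge256$. Subadditivity gives
$$r(t)\le\rho+\rho^{1/4}|t-\theta_i|^{3/4}.\tag{13}$$
Suppose that $d_l=t_l-\theta_i\ge x\rho$. Then $d_l/r_l\ge(d_l/\rho)^{1/4}/2\ge2$. Sum Lemma 4(a) over the observations at this level. Since the panel wins at most $j_l$ times, the probability that $i$ wins there is at most
$$Ce^{-d_l/(8r_l)}\lesssim\frac{r_l}{d_l}\exp\big(-(d_l/\rho)^{1/4}/32\big).$$
The intervals $(d_l-r_l,d_l]$ are disjoint and lie in $[x\rho/2,\infty)$. Hence
$$\mathbf P[\mu_i'>\theta_i+x\rho]\lesssim\int_{x/2}^\infty y^{-1}e^{-y^{1/4}/32}dy\lesssim e^{-cx^{1/4}}.$$

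*Winning too late.* If $\mu_i'<\theta_i-x\rho$, then $\theta_i-x\rho>-2b$, and $i$ survived every level in $[\theta_i-x\rho,\theta_i-\eta]$. By (13) and the Lipschitz bound, the gaps between levels that meet this interval have length at most $8x^{3/4}\rho$. So the interval contains at least $cx^{1/4}-1$ levels.

Since $i$ is covered, each of these levels uses a panel whose active point is at most $\theta_i+\eta/4$. By Lemma 4(b), $i$ wins each observation with probability at least $c/j_l$ times that of the panel. If $W$ counts the panel's wins at this level, then
$$(1+c/j_l)^W\,\mathbf 1\{i\text{ has not been removed}\}$$
is a supermartingale. Given the past, $i$ therefore survives the level with probability at most $(1+c/j_l)^{-j_l}\le1/(1+c)$. Multiplying over the levels completes the proof. ∎

Start from $\mu_i=0$. For $r=0,\dots,R-1$, apply Lemma 12 with $w=w_r$, $v=w_{r+1}$, and the $j$ that attains $g(w_r)$. By (1), $s_j\le v\le w$. Since $jw\le2kv$, each sweep costs $O(n)$.

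Let $e_r$ be the absolute error of a covered item after $r$ sweeps, divided by $w_r$. Then $e_0\le2$, and
$$\mathbf Ee_{r+1}^4\lesssim\mathbf E(1+e_r)^3\lesssim(1+\mathbf Ee_r^4)^{3/4}.$$
Thus $\mathbf Ee_r^4\le C$ uniformly in $r$. If $\epsilon\ge s$, then $w_R\le\epsilon$ and the proof is complete. From now on, assume $\epsilon<s$. Then $e=|\mu_i-\theta_i|/s$ satisfies $\mathbf Ee^4\le C$.

### Step 3: Making Large Errors Rare

Let $L$ be an odd integer with $\sqrt T\le L\le\sqrt T+2$. From the same estimates $\mu_i$, run $L$ independent sweeps with $w=Ls$, $v=s$ and $j=k$. This costs $O(nL^2)=O(nT)$. Let $\bar\mu_i$ be the median of the results, and put $E_i=|\bar\mu_i-\theta_i|$. For sampled items, let $\bar\mu_i$ be the estimate from Step 1.

If each result has error above a threshold with probability at most $q$, then the median does so with probability at most $\min\{2q,(4q)^{L/2}\}$.

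When $e\le L$, Lemma 12 and the second of these bounds give $\mathbf P[E_i>xs]\le\exp(-cLx^{1/4})$ for all $x\ge K$, provided $K$ is a large enough constant. When $e>L$, the first bound shows that the conditional mean of $E_i^2$ is $O(s^2e^2)$. Moreover,
$$\mathbf E[e^2;\,e>L]\le\mathbf Ee^4/L^2\lesssim1/T.$$
Including the exceptional cases of Step 1, we obtain
$$\frac1n\sum_i\mathbf E\big[E_i^2;\ E_i>Ks\big]\lesssim\frac{s^2}T.\tag{14}$$

### Step 4: Refinement

Let $j$ be the largest even integer in $[2,k]$ with $s_j\ge96Ks$. By Lemma 1(a), $s_j\lesssim s$. Sort the estimates $\bar\mu_i$ into $O(k)$ bins of width $Ks$.

In each bin, choose a uniformly random set $A$ of $j/2$ reference items, or take all its items if there are fewer. Estimate each reference to mean squared error $\epsilon^2$ by comparisons with item $1$. There are $O(k^2)$ references, so by Lemma 2 this costs $O(k^4T)=O(nT)$.

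Split the other items of the bin into the fewest possible groups $B$ of size at most $j/2$. Let $I$ be the bin enlarged by $Ks$ on each side, so that $|I|\le s_j/32$. Apply Lemma 3(a) to each $A\cup B$. Shift the result so that its mean over $A$ equals the mean of the reference estimates projected onto $I$, and use it for the items of $B$.

A bin with $n'$ items gives at most $2n'/j$ sets, so the total cost is at most $2nT$. An item of such a bin is a reference with probability $j/(2n')$, so it belongs to at most two sets in expectation. Its strength is outside $I$ only if $E_i>Ks$, and its distance from $I$ is at most $E_i$.

By (14), the counts $\beta$ in Lemma 3(a) therefore have expected sum $O(n/T)$, and the squared projection errors have expected sum $O(ns^2/T)$. Lemma 3(a) and (11) now give
$$\mathbf E[\mathsf{MSE}]\lesssim s^2/T+\epsilon^2\lesssim\epsilon^2.\qquad∎$$

## Appendix F. Proof of Proposition 11(c)

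By part (a), we may assume $\epsilon\le cs_\star$ for a small constant $c$. Put $\delta=10\epsilon$. Independently for each $l$, give $\theta_l$ the cosine prior with center $lb_0/(2n)$ and radius $\delta$. These priors are supported in $[-b_0,b_0]$. We claim that, for every set $S$ and every $\theta$ in the support,
$$\lambda(x)\lesssim(1+\Lambda(x))/s_\star\qquad\text{for }x\ge b_0.\tag{15}$$

If $bq/n<s_q$ for all $2\le q\le k$, then $s_\star=s_k$, and (15) follows from Lemma 5.

Otherwise, let $q\ge2$ be the least integer with $bq/n\ge s_q$. Then $s_\star\le bq/n$. Also $s_\star\lesssim s_q$: if $q>2$, then $s_\star\le s_{q-1}\le2s_q$, and if $q=2$, then $s_\star\le b\lesssim s_2$. Put $d=qb_0/(4n)\gtrsim s_\star$. Any $q+1$ strengths span at least $2d-2\delta\ge d$.

List the numbers $x-\theta_l$, for $l\in S$, as $0\le z_1\le z_2\le\cdots$. By Lemma 1(c), the first $q$ of them contribute at most $6h_q(2+\Lambda)$ to $\lambda$. By (7), $f(z')\le2f(z)$ whenever $z'\ge z\ge0$. For $l>q$ we have $z_l-z_{l-q}\ge d$, and so
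$$f(z_l)\le\frac2d\big(\bar F(z_{l-q})-\bar F(z_l)\big).$$
These bounds telescope to at most $2\Lambda/d$. This proves (15).

Since $\Lambda'=-\lambda$ and $s_\star\lesssim s_2$, Lemma 5 and (15) give
$$\sum_{i\in S}\mathcal I_{i,S}\lesssim h_2^2+\frac1{s_\star^2}\int_0^\infty(1+t)^2e^{-t}dt\lesssim\frac1{s_\star^2}.$$
This holds for every set, however it was chosen. Apply the van Trees inequality to $\widetilde\theta_i$, given the other strengths and the procedure's internal randomness. Jensen's inequality and Lemma 6 give
$$4\epsilon^2\ge\Big(\frac{Cm}{ns_\star^2}+\frac{\pi^2}{100\epsilon^2}\Big)^{-1}.$$
Hence $m\gtrsim ns_\star^2/\epsilon^2$. ∎

## Appendix G. Derivations for Section 5

**A general bound on $R$.** For $s_k\le w\le b$, take $j=\max\{2,\lceil k\sqrt{s_k/w}\,\rceil\}$. Lemma 1(a,e) gives $g(w)\lesssim\sqrt{ws_k}$. So $y_r=\log(w_r/s_k)$ satisfies $y_0\le\log k+C$ and $y_{r+1}\le y_r/2+C$. Once $y_r$ is within a constant of its target, (1) shows that a bounded number of further steps suffice. Thus $R\lesssim\log\log(k+2)$.

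**Double-exponential and Laplace noise.** With scale parameter $\beta$, direct integration gives $h_k=(1-1/k)/\beta$ and $h_k=(1-2^{1-k})/\beta$, respectively (Vojnović and Yun, 2017, Table 1). So $s_k\asymp\sigma$. Pair comparisons attain the lower bound of Theorem 8.

**Gaussian noise.** Integration by parts gives $h_k=\mathbf E[\max_{i\le k}Z_i]/\sigma^2\asymp\sqrt{\log k}/\sigma$. Taking $j=\lceil\sqrt k\,\rceil$ shows that $g(b)\lesssim s_k$, so $R=O(1)$. The lower bound follows from Proposition 11 and $s_\star\ge s_k$. For the upper bound, use pairs if $k<128$. Otherwise, apply Proposition 10 with sets of size at most $\lfloor k^{1/7}\rfloor$, which changes $s_k$ by only a constant factor.

**Uniform noise on $[-a,a]$.** Here $s_j=2a/j$, so $s_\star\asymp\sigma/\min\{k,\sqrt n\}$. The geometric mean of the two terms defining $g(w)$ is $\sqrt{ws_k/2}$. With the general bound above, this gives $y_r=2^{-r}y_0+O(1)$, where $y_0=\log k+O(1)$. The target is $\log^+(\epsilon/s_k)$, and therefore
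$$R+1\asymp\log\Big(2+\frac{\log k}{\log(2+k\epsilon/\sigma)}\Big).$$
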